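\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bS}{\mathbb{S}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title[Convergence domains of star-power series]{Convergence domains of star-power series\\ on arbitrary slice cones\\ and Cayley--Dickson algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

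\begin{abstract}
Dou, Jin, Ren and Sabadini proved that two radii govern the convergence of a series $\sum_\ell(q-p)^{*\ell}a_\ell$ on the slice cone of the sedenions. They raised the same problem for real alternative $*$-algebras and for arbitrary complex structures on an even-dimensional space. We solve it in this generality. The convergence domains are exactly certain finite intersections of generalized $\sigma$-balls. We find the necessary and sufficient condition for a slice to carry no exceptional points of convergence, and under this condition we decide convergence at every point, boundary included. When it fails, the exceptional points lie on one circle and have Hausdorff dimension zero. We also determine the convergence domain for arbitrary $p$ and $q$ in every Cayley--Dickson algebra $A_n$. The largest number of radii is $2^{\lfloor (n-1)/2\rfloor}$ for the Clifford algebra $\R_n$, is of order $2^n$ for $A_n$, and is superpolynomial in $n$ already on the slice cone of $A_n$.
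\end{abstract}

\maketitle

\section{Introduction}

Slice regular functions were introduced by Gentili and Struppa \cite{GS07} as a class of quaternionic holomorphic functions containing the polynomials. The theory now covers Clifford algebras \cite{CSS}, real alternative $*$-algebras \cite{GP11}, and cones of complex structures on a real vector space \cite{DRS}. In all these settings the Taylor expansion at a point $p$ is a $*$-power series
\begin{equation}\label{eq-P}
P(q)=\sum_{\ell\in\N}(q-p)^{*\ell}a_\ell .
\end{equation}

Over the quaternions, Gentili and Stoppato \cite{GS12} proved that the convergence domain of \eqref{eq-P} is a $\sigma$-ball. Ghiloni and Perotti \cite{GP14} studied suitably normed alternative $*$-algebras, where divergence outside the $\sigma$-ball is known for coefficients in the quadratic cone. Some restriction is needed, because series can converge on the larger hyper-$\sigma$-balls of \cite{DJRS21}. The closest result to ours is that of Dou, Jin, Ren and Sabadini \cite{DJRS25}. Using a detailed description of the zero divisors, they showed that on the slice cone of the sedenions the convergence domain is the intersection of a $\sigma$-ball and a hyper-$\sigma$-ball, so that there are two radii. Their introduction asks for a characterization of the convergence over an alternative $*$-algebra with unrestricted coefficients and, more generally, in the setting of \cite{DRS}.

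Theorem \ref{thm-main} answers both questions. The two balls are replaced by finitely many, indexed by a chain of sets of complex structures which we call flats, and every chain occurs. Let $I$ be the complex structure of a non-real center. The expected divergence on the half-slice of $J$ holds for all series if and only if
\[
\ker(I-J)^2=\ker(I-J).
\]
This is true on the cones of all Clifford algebras $\R_n$ and all Cayley--Dickson algebras, and there we obtain a test valid at every point. It is false for the dual quaternions, where exceptional points of convergence do appear. We show that they always form a very small set.

Theorem \ref{thm-all} removes the assumption that $p$ and $q$ lie in the slice cone. This is new even for the sedenions, whose slice cone has dimension $10$ in a space of dimension $16$. Theorem \ref{thm-count} counts the radii. The count is exact for Clifford algebras. For the whole of $A_n$, with center in the slice cone, it is sharp up to a factor $2$. On the slice cone of $A_n$ the count is $1$ for $n=3$ and $2$ for $n=4$, but it eventually exceeds every power of $n$.

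We take from \cite{DJRS25} the radius attached to a slice and the idea of splitting a $*$-monomial into two geometric terms. Two substantial results are used without proof, both only for counting radii: the bound on annihilators of Biss, Dugger and Isaksen \cite{BDI} and the set systems of Grolmusz \cite{Gr}.

Section \ref{sc-main} contains the definitions and statements. Section \ref{sc-CD} prepares the computations in Cayley--Dickson algebras. Section \ref{sc-flats} relates radii to flats, and Section \ref{sc-count} counts them. In Section \ref{sc-mon} we decompose the $*$-monomials, and in Section \ref{sc-conv} we prove the convergence theorems.

\section{Main results}\label{sc-main}

Let $V\neq\{0\}$ be a finite-dimensional real vector space with a norm $|\cdot|$, and let $\C^+:=\{w\in\C:\im w\ge0\}$. For $J\in\End(V)$ and $\lambda\in\C$ write
\[
\lambda^J:=\re\lambda+(\im\lambda)J\in\End(V).
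\]
For $p=z^I$ and $q=w^J$, with $z,w\in\C^+$ and $I,J\in\End(V)$, set
\begin{equation}\label{eq-mon}
(q-p)^{*\ell}v:=\sum_{k=0}^{\ell}\binom{\ell}{k}(w^k)^J\big((-z)^{\ell-k}\big)^Iv,\qquad v\in V.
\end{equation}
For general endomorphisms, $p$ and $q$ stand for the pairs $(z,I)$ and $(w,J)$. Formula \eqref{eq-mon} is the usual $*$-monomial in the following two settings.

\smallskip
\noindent{\bf Slice cones.} Let $\cC=-\cC$ be a set of complex structures on $V$, that is, of endomorphisms with $J^2=-1$. Its slice cone is the union of the planes $\C_J:=\R+\R J$, $J\in\cC$. A subset is slice-open if it meets each $\C_J$ in an open set. A $V$-valued function on it is slice regular if its restriction to each $\C_J$ is holomorphic for the complex structure $J$. The quadratic cone of a real alternative $*$-algebra is obtained by taking for $\cC$ the left multiplications $L_s$ with $s^c=-s$ and $s^2=-1$.

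\smallskip
\noindent{\bf Cayley--Dickson algebras.} Let $V=A_n$ be the real Cayley--Dickson algebra of dimension $2^n$, with standard basis $e_0=1,e_1,\dots,e_{2^n-1}$. Its imaginary units and its slice-units form the sets
\[
\bS_n:=\{s\in A_n:s^2=-1\},\qquad \cS_n:=\{s\in A_n:L_s^2=-1\}\subset\bS_n .
\]
We identify $s$ with $L_s$. The slice cone of $A_n$ is that of $\cS_n$. Every element of $A_n$ has the form $w^J$ with $J\in\bS_n$, and for all $p,q\in A_n$ the right side of \eqref{eq-mon} is $\sum_k\binom\ell k q^k\big((-p)^{\ell-k}v\big)$.

\smallskip
From now on we fix a center $p=z^I$, and $a=\{a_\ell\}_{\ell\in\N}$ denotes a sequence in $V$.

\begin{defn}
For $J\in\End(V)$ let $K_J:=\ker(I-J)\cap\ker(1+JI)$, and define $R_a\le R_a^J$ in $[0,+\infty]$ by
\[
\frac1{R_a}:=\limsup_{\ell\to\infty}|a_\ell|^{1/\ell},\qquad
\frac1{R_a^J}:=\limsup_{\ell\to\infty}\dist(a_\ell,K_J)^{1/\ell}.
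\]
Set
\begin{align*}
D_J&:=\{w\in\C^+:|w-z|<R_a,\ |w-\bar z|<R_a^J\},\\
D_J^\bullet&:=\{w\in\C^+:|w-z|\le R_a,\ |w-\bar z|\le R_a^J\}.
\end{align*}
The \emph{exceptional set} $E_J$ consists of those $w\in\C^+\setminus D_J^\bullet$ for which the terms of $P(w^J)$ are bounded.
\end{defn}

Thus $P(w^J)$ diverges for $w\notin D_J^\bullet\cup E_J$. If $J^2=-1$, then $1+JI=J(I-J)$ and $K_J=\ker(I-J)$. In this case, for $p\notin\R$ and $J\ne I$, the number $R_a^J$ is the radius denoted by $R_a^{p,J}$ in \cite{DJRS25}.

\begin{defn}
Let $\cC\subset\End(V)$. A \emph{flat} is a set
\[
F(W):=\{J\in\cC:W\subset K_J\},
\]
where $W$ is a subspace of $V$. Suppose that $I^2=-1$ and $\pm I\in\cC$, so that $F(\{0\})=\cC$ and $F(V)=\{I\}$. The \emph{height} $\hgt(\cC,I)$ is the largest length $m$ of a chain of flats
\begin{equation}\label{eq-chain}
\cC=F_0\supsetneq F_1\supsetneq\dots\supsetneq F_m=\{I\}.
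\end{equation}
The \emph{generalized $\sigma$-ball} with flat $F$ and radius $r\in[0,+\infty]$ is
\[
\Sigma(p,r,F):=\{w^J:J\in\cC,\ |w-\bar z|<r\}\cup\{w^J:J\in F,\ |w-z|<r\},
\]
where $w$ ranges over $\C^+$.
\end{defn}

The flat $\{I\}$ gives the $\sigma$-ball. The maximal proper flats give the hyper-$\sigma$-balls.

\begin{thm}\label{thm-main}
Let $\cC=-\cC$ be any set of complex structures on $V$, let $I\in\cC$ and $p=z^I\notin\R$, and let $a$ be any sequence in $V$.
\begin{enumerate}[\upshape(i)]
\item There are a chain \eqref{eq-chain} and radii $R_a=\rho_1<\dots<\rho_m$ such that $R_a^J=\rho_j$ for $J\in F_{j-1}\setminus F_j$, and
\begin{equation}\label{eq-Sigma}
\Sigma(p,a):=\{w^J:J\in\cC,\ w\in D_J\}=\bigcap_{j=1}^m\Sigma(p,\rho_j,F_j).
\end{equation}
Every chain \eqref{eq-chain}, with any radii $0\le\rho_1<\dots<\rho_m\le+\infty$, arises from some sequence $a$.

\item The set $\Sigma(p,a)$ is slice-open, $P$ converges absolutely on it, and the sum is slice regular. If $\cC$ is bounded and $0<r_j<\rho_j$ for all $j$, the convergence is uniform on $\bigcap_j\Sigma(p,r_j,F_j)$.

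\item Let $J\in\cC$ satisfy
\begin{equation}\label{eq-tame}
\ker(I-J)^2=\ker(I-J).
\end{equation}
Then $E_J=\varnothing$. Moreover, write $a_\ell=a_\ell'+a_\ell''$ with $a_\ell'\in\ker(I-J)$ and $a_\ell''\in\ran(I-J)$. For every $w\in\C^+$, the series $P(w^J)$ converges (respectively, converges absolutely) if and only if both ordinary power series
\begin{equation}\label{eq-two}
\sum_{\ell\in\N}(w^I-p)^\ell a_\ell',\qquad\sum_{\ell\in\N}(\bar w^I-p)^\ell a_\ell''
\end{equation}
do so.

\item For every $J\in\cC$, the set $E_J$ has Hausdorff dimension zero and lies on a single circle $|w-z|=\tau|w-\bar z|$ with $0<\tau<1$.

\item If $J\in\cC$ violates \eqref{eq-tame} and $w_0\in\C^+\setminus(\R\cup\{z\})$, then for a suitable $a$ the series $P(w^J)$ converges absolutely on a subset of $E_J$ which contains $w_0$ and is dense in an arc.
\end{enumerate}
\end{thm}

For a real center, $P$ is an ordinary power series of radius $R_a$ on each $\C_J$, so nothing is lost by assuming $p\notin\R$.

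\begin{example}
Condition \eqref{eq-tame} holds whenever $I-J$ is skew-symmetric for some inner product. It therefore holds for all pairs in $\cS_n$, and for all pairs in the quadratic cone of the Clifford algebra $\R_n=\R_{0,n}$ with Clifford conjugation. It fails in the associative $*$-algebra $\HH+\varepsilon\HH$ of dual quaternions, where $\varepsilon=\varepsilon^c$ is central and $\varepsilon^2=0$. Indeed $I=e_1$ and $J=e_1+\varepsilon e_2$ are distinct imaginary units with $(I-J)^2=0$.
\end{example}

\begin{example}
The set $D_J^\bullet$ can be larger than the closure of $D_J$. In the sedenions $A_4$ take $p=e_1$, $J=e_{10}$ and $k=e_4+e_{15}$. Then $k\in\ker(I-J)$ and $1\in\ran(I-J)$. Let $a_0=0$ and $a_\ell=\ell^{-2}\big(2^\ell k+(2/3)^\ell\big)$ for $\ell\ge1$. We get $R_a=1/2$ and $R_a^J=3/2$, so $D_J=\varnothing$ and $D_J^\bullet=\{i/2\}$. By (iii), $P$ converges absolutely at $e_{10}/2$, although this point is exterior to $\Sigma(p,a)$ in the slice topology. Such points of tangency have to be excluded from the divergence statement in \cite{DJRS25}.
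\end{example}

The next result needs no hypothesis on $I$ and $J$. In particular, it applies to all $p,q\in A_n$.

\begin{thm}\label{thm-all}
Let $I,J\in\End(V)$, $z\in\C^+$, and let $a$ be any sequence in $V$. Then $P(w^J)$ converges absolutely and locally uniformly for $w\in D_J$, and $E_J$ has Hausdorff dimension at most one. Consequently, in the open upper half-plane, the interior of the set of convergence is $D_J\setminus\R$. As $J$ varies, $R_a^J$ takes at most $\dim V+1$ values.
\end{thm}

\begin{example}
Dimension one occurs in $A_4$. Take $p=0$ and $J=(e_1-e_{10})/\sqrt2$. Let $a_\ell=e_4+e_{15}$ for odd $\ell$ and $a_\ell=0$ for even $\ell$. Then $R_a=1$, but every term of $P(yJ)$ vanishes for all $y>0$.
\end{example}

By Proposition \ref{pr-chain} below, $\hgt(\cC,I)$ is the largest number of distinct radii $R_a^J$, $J\in\cC\setminus\{I\}$, that one series can have. For the slice cone of $A_n$ and for the whole algebra we put, respectively,
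\[
h_n:=\max_{I\in\cS_n}\hgt(\cS_n,I),\qquad H_n:=\max_{I\in\cS_n}\hgt(\bS_n,I).
\]

\begin{thm}\label{thm-count}
The following statements hold.
\begin{enumerate}[\upshape(i)]
\item For the quadratic cone of $\R_n$, $n\ge1$, the height is $2^{\lfloor(n-1)/2\rfloor}$ for every $I$.
\item For $n\ge3$ we have $n-2\le h_n\le H_n$ and
\[
2^{n-3}\le H_n\le2^{n-2}-n+2 .
\]
\item There is $c>0$ such that $h_n\ge\exp\big(c(\log n)^2/\log\log n\big)$ for all large $n$.
\end{enumerate}
\end{thm}

In particular $h_4=H_4=2$, so Theorem \ref{thm-main} gives back the two radii of \cite{DJRS25}. Three radii already occur on the slice cone of $A_5$. Theorem \ref{thm-count} is proved in Section \ref{sc-count}, and the other two theorems in Section \ref{sc-conv}.

\section{Some properties of Cayley--Dickson algebras}\label{sc-CD}

Recall that $A_0=\R$ and $A_{n+1}=A_n\times A_n$, with
\[
(x,y)(u,v)=(xu-\bar vy,\ vx+y\bar u),\qquad\overline{(x,y)}=(\bar x,-y).
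\]
Let $i_n:=(0,1)\in A_n$. We use the following facts from \cite[Sections 3 and 5, and Theorem 1.2]{BDI}.
\begin{enumerate}[\upshape(a)]
\item If $s$ is imaginary, then $s^2=-|s|^2$ and $L_s$ is skew-symmetric. Orthogonal imaginary elements anticommute.
\item $L_{i_n}^2=-1$, and $L_{i_n}$ anticommutes with $L_u$ whenever $u\perp1,i_n$.
\item $\dim\ker L_u\le2^n-4n+4$ for every non-zero $u\in A_n$.
\end{enumerate}
By (a), if $x,y,u,v$ are imaginary and $\{x,y\}\perp\{u,v\}$, then
\begin{equation}\label{eq-prod}
(x,y)(u,v)=(xu-yv,\ -xv-yu).
\end{equation}
By (b),
\begin{equation}\label{eq-square}
L_{u+\gamma i_n}^2=L_u^2-\gamma^2,\qquad u\perp1,i_n,\quad\gamma\in\R.
\end{equation}

For $s\in\cS_n$, $\gamma\in[0,1)$ and $\theta\in\R$ define
\[
s[\gamma,\theta]:=(r\cos\theta\;s,\ r\sin\theta\;s+\gamma)\in A_{n+1},\qquad r:=\sqrt{1-\gamma^2}.
\]
The next statement is the easy half of Moreno's classification of alternative elements \cite{Mo}.

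\begin{prop}\label{pr-unit}
If $s\in\cS_n$, then $s[\gamma,\theta]\in\cS_{n+1}$.
\end{prop}

\begin{proof}
By \eqref{eq-square} it suffices to consider $u=s[0,\theta]$. Let $C=\R+\R s$. The subalgebra $C\times C$ is a copy of $\HH$ containing $u$, so $L_u^2=-1$ on it. The space $C^\perp$ is invariant under $L_s$. On $C^\perp\times C^\perp$, formula \eqref{eq-prod} shows that $L_u$ is the tensor product of $L_s$ and a reflection of $\R^2$. Its square is again $-1$.
\end{proof}

Let $\mathcal T_d$ be the real algebra of functions $f:\{\pm1\}^d\to\C$ with $f(-\epsilon)=\overline{f(\epsilon)}$. We give it the inner product $2^{-d}\sum_\epsilon f(\epsilon)\overline{g(\epsilon)}$. The square-free monomials in the functions $\chi_k(\epsilon):=i\epsilon_k$ form an orthonormal basis. For $x\in\HH=A_2$ and $f\in\mathcal T_d$ define $x\otimes f\in A_{d+2}$ as the scalar multiple $fx$ when $d=0$, and inductively by
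\[
x\otimes(f_1+f_2\chi_d):=(x\otimes f_1,\ x\otimes f_2),\qquad f_1,f_2\in\mathcal T_{d-1}.
\]
Then $x\otimes1=x$ and $\langle x\otimes f,y\otimes g\rangle=\langle x,y\rangle\langle f,g\rangle$.

\begin{prop}\label{pr-tensor}
If $x,y\in\HH$ are imaginary and orthogonal, then
\[
(x\otimes f)(y\otimes g)=xy\otimes\overline{fg},\qquad f,g\in\mathcal T_d .
\]
\end{prop}

\begin{proof}
This is clear for $d=0$. Write $f=f_1+f_2\chi_d$ and $g=g_1+g_2\chi_d$. By \eqref{eq-prod} and induction the product is
\[
xy\otimes\Big(\overline{f_1g_1-f_2g_2}-\overline{(f_1g_2+f_2g_1)}\,\chi_d\Big).
\]
The function in parentheses is $\overline{fg}$, because $\chi_d^2=-1$ and $\overline{\chi_d}=-\chi_d$.
\end{proof}

We also need to follow a slice-unit through many doublings with $\gamma\ne0$ allowed. Let $Z_3:=\{0\}\times\HH\subset A_3$ and $Z_{n+1}:=Z_n\times Z_n$. The elements of $Z_n$ are imaginary, and $s\perp Z_n$ implies $s[\gamma,\theta]\perp Z_{n+1}$.

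\begin{defn}
A \emph{frame} in $A_n$ is an injective real linear map $\phi:\HH\to Z_n$. A slice-unit $s\perp Z_n$ \emph{has state} $\xi\in\HH$ on $\phi$ if
\[
s\,\phi(x)=\phi(\xi x)\qquad\text{for all }x\in\HH.
\]
For $\kappa$ in the sphere $\bS_2$ of imaginary unit quaternions, $\phi[\kappa]$ denotes the frame $x\mapsto(\phi(x),\phi(\kappa x))$ in $A_{n+1}$.
\end{defn}

A state, if it exists, is unique. It lies in $\bS_2$ because $L_s^2=-1$. For instance, $e_1\in A_3$ has state $-e_1$ on the frame $x\mapsto(0,\bar x)$.

\begin{prop}\label{pr-state}
Let $s\in\cS_n$ with $s\perp Z_n$, and let $\phi$ be a frame in $A_n$. Then $s[\gamma,\theta]$ has a state on $\phi[\kappa]$ if and only if $s$ has a state $\xi$ on $\phi$ and $\xi\perp\kappa$. In that case the new state is
\[
\gamma\kappa+\sqrt{1-\gamma^2}\;e^{\theta\kappa}\xi .
\]
\end{prop}

\begin{proof}
Put $\phi'=\phi[\kappa]$, $r=\sqrt{1-\gamma^2}$ and $\mu=re^{-\theta\kappa}$. For imaginary $u,v$ we have $i_{n+1}(u,v)=(v,-u)$, so $i_{n+1}\phi'(x)=\phi'(\kappa x)$. By \eqref{eq-prod},
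\[
(r\cos\theta\;s,\ r\sin\theta\;s)\,\phi'(x)=\big(s\,\phi(\mu x),\ -s\,\phi(\mu\kappa x)\big).
\]
Hence $s[\gamma,\theta]$ has state $\gamma\kappa+g$ if and only if, for all $x$,
\[
s\,\phi(\mu x)=\phi(gx)\qquad\text{and}\qquad-s\,\phi(\mu\kappa x)=\phi(\kappa gx).
\]
The first equation says that $s$ has state $\xi=g\mu^{-1}$. Given this, the second says that $g\kappa=-\kappa g$. Since $\mu$ commutes with $\kappa$, this is equivalent to $\xi\perp\kappa$. In that case $g=\xi\mu=re^{\theta\kappa}\xi$.
\end{proof}

Note that, for $\xi\perp\kappa$, the point $e^{\theta\kappa}\xi$ is obtained by rotating $\xi$ about $\kappa$ through the angle $\theta$.

\section{Flats and convergence radii}\label{sc-flats}

In this section we show that the radii of a series are organized by a chain of flats. The argument is the familiar one that produces the filtration attached to a Lyapunov exponent.

For a flat $F$ put $W(F):=\bigcap_{J\in F}K_J$, an empty intersection being $V$. Then $F(W(F))=F$. Thus a strictly decreasing chain of flats gives a strictly increasing chain of subspaces.

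\begin{prop}\label{pr-level}
For any $I\in\End(V)$, $\cC\subset\End(V)$ and $r\in[0,+\infty]$, the set $G_r:=\{J\in\cC:R_a^J\ge r\}$ is a flat, and
\begin{equation}\label{eq-level}
\limsup_{\ell\to\infty}\dist\big(a_\ell,W(G_r)\big)^{1/\ell}\le1/r.
\end{equation}
In particular, $R_a^J$ takes at most $\dim V+1$ values.
\end{prop}

\begin{proof}
The space $W=\bigcap_{J\in G_r}K_J$ is the intersection of finitely many $K_{J_k}$ with $J_k\in G_r$. The map $V/W\to\bigoplus_kV/K_{J_k}$ is injective, so $\dist(v,W)\le C\sum_k\dist(v,K_{J_k})$ for all $v$. This gives \eqref{eq-level} for $W$. If $W\subset K_J$, then $\dist(a_\ell,K_J)\le\dist(a_\ell,W)$ and so $R_a^J\ge r$. Hence $G_r=F(W)$. Distinct values $r$ of $R_a^J$ give distinct nested subspaces $W(G_r)$, which proves the last claim.
\end{proof}

In the rest of this section $I^2=-1$ and $\pm I\in\cC\subset\End(V)$. Then $K_I=V$ and $K_{-I}=\{0\}$.

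\begin{prop}\label{pr-chain}
For every $a$ there are a chain \eqref{eq-chain} and radii $R_a=\rho_1<\dots<\rho_m$ with $R_a^J=\rho_j$ on $F_{j-1}\setminus F_j$. Every chain \eqref{eq-chain}, with any $0\le\rho_1<\dots<\rho_m\le+\infty$, is obtained in this way.
\end{prop}

\begin{proof}
Let $\rho_1<\dots<\rho_m$ be the values of $R_a^J$ on $\cC\setminus\{I\}$. The least one is $R_a^{-I}=R_a$. Take $F_{j-1}=G_{\rho_j}$ and $F_m=\{I\}$.

Conversely, given a chain, let $W_j=W(F_j)$, so that $\{0\}=W_0\subsetneq\dots\subsetneq W_m=V$. Choose a basis $v_1,\dots,v_d$ of $V$ containing a basis of each $W_j$. Let $j(k)$ be the least $j$ with $v_k\in W_j$. Define
\[
a_\ell:=\rho_{j(k)}^{-\ell}\,v_k\qquad\text{for }\ell\equiv k\pmod d,
\]
where $\rho^{-\ell}$ is read as $\ell!$ if $\rho=0$ and as $0$ if $\rho=+\infty$. For $J\ne I$ we get $R_a^J=\min\{\rho_{j(k)}:v_k\notin K_J\}$. If $J\in F_{j-1}\setminus F_j$, then $K_J$ contains $W_{j-1}$ but not $W_j$, and this minimum is $\rho_j$.
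\end{proof}

\begin{prop}\label{pr-lower}
Let $J_1,\dots,J_m\in\cC$, and let $X_1,\dots,X_m$ be subspaces such that $X_j\subset K_{J_k}$ exactly when $j\ne k$. Then $\hgt(\cC,I)\ge m$.
\end{prop}

\begin{proof}
The flats $F_j=F(X_1+\dots+X_j)$, $0\le j\le m$, decrease and contain $I$. Moreover $J_j\in F_{j-1}\setminus F_j$.
\end{proof}

\section{The number of radii in Clifford and Cayley--Dickson algebras}\label{sc-count}

In this section we estimate heights, beginning with the associative case.

\begin{proof}[Proof of Theorem \ref{thm-count} (i)]
For the standard inner product of $\R_n$, left and right multiplication by $x^c$ are adjoint to left and right multiplication by $x$. Call $\pi\in\R_n$ a projection if $\pi=\pi^c=\pi^2$. Let $\nu$ be the largest number of non-zero projections which commute with $I$ and have pairwise zero products. We claim that the height is $\nu$.

Given such projections $\pi_1,\dots,\pi_\nu$, the elements $J_k=I(1-2\pi_k)$ satisfy $J_k^c=-J_k$ and $J_k^2=-1$. Also $(I-J_k)\pi_j=2I\pi_k\pi_j$. Proposition \ref{pr-lower} with $X_j=\R\pi_j$ shows that the height is at least $\nu$.

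Conversely, each $K_J$ is a right ideal. It is invariant under $I$, since $(I-J)I=-J(I-J)$. So for a chain \eqref{eq-chain}, the orthogonal projection onto $W(F_j)$ commutes with $L_I$ and with all right multiplications. It is therefore left multiplication by a projection commuting with $I$. The $m$ successive differences of these projections show that $m\le\nu$.

Put $d=2^{\lfloor(n-1)/2\rfloor}$. By the classification of Clifford algebras, the real $C^*$-algebra $\R_n$ is $*$-isomorphic to
\[
M_{2d}(\R),\quad M_d(\C),\quad M_d(\HH),\quad M_{d/2}(\HH)^{\oplus2},\quad M_d(\R)^{\oplus2}
\]
for $n$ modulo $8$ in $\{0,6\}$, $\{1,5\}$, $\{2,4\}$, $\{3\}$, $\{7\}$, respectively. The minimal invariant subspaces of a skew-adjoint unitary matrix have dimension $2$ over $\R$, and dimension $1$ over $\C$ or $\HH$. The whole space is an orthogonal sum of such subspaces. Hence $\nu=d$ in every case.
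\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count} (ii)]
Since $\cS_n\subset\bS_n$, Proposition \ref{pr-chain} gives $h_n\le H_n$.

\emph{Upper bound.} Let $I\in\cS_n$, $J\in\bS_n\setminus\{I\}$ and $u=J-I$. Since $1+L_JL_I=L_uL_I$,
\begin{equation}\label{eq-KJ}
K_J=\{v\in A_n:uv=0,\ u(Iv)=0\}.
\end{equation}
If $K_J\ne\{0\}$, then $u\perp i_n$, by \eqref{eq-square} and skew-symmetry. For $I=\pm i_n$ this would force $J=I$, so in that case the height is $1$.

Otherwise write $I=\gamma i_n+rs$ with $r>0$ and a unit vector $s\perp1,i_n$. By \eqref{eq-square} and (b), $L_s$ and $L_{i_n}$ are anticommuting complex structures. If $K_J\ne\{0\}$, then $\ker L_u$ is invariant under $L_{i_n}$, and \eqref{eq-KJ} becomes $K_J=\ker L_u\cap L_s^{-1}(\ker L_u)$. This space is invariant under both $L_s$ and $L_{i_n}$. Thus every $W(F)$ is a quaternionic vector space. For a chain \eqref{eq-chain} and $J\in F_{m-1}\setminus\{I\}$, fact (c) now gives
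\[
4(m-1)\le\dim W(F_{m-1})\le\dim\ker L_{J-I}\le2^n-4n+4 .
\]
Hence $m\le2^{n-2}-n+2$.

\emph{Lower bounds.} Let $d=n-2$ and $I=e_1=e_1\otimes1$, which is a slice-unit by Proposition \ref{pr-unit}. Let $f\in\mathcal T_d$ have modulus one everywhere. Then $J=e_1\otimes f\in\bS_n$. For $v=e_2\otimes g$, Proposition \ref{pr-tensor} gives
\[
(J-I)v=e_3\otimes\overline{(f-1)g},\qquad(J-I)(Iv)=-e_2\otimes\overline{(f-1)}\,g .
\]
So $v\in K_J$ if and only if $f=1$ on the support of $g$.

Let $\delta_1,\dots,\delta_{2^{d-1}}\in\mathcal T_d$ be the indicator functions of the pairs $\{\epsilon,-\epsilon\}$. Proposition \ref{pr-lower} applies to $J_k=e_1\otimes(1-2\delta_k)$ and $X_j=\R(e_2\otimes\delta_j)$. Hence $H_n\ge2^{n-3}$.

Finally, choose linearly independent $\epsilon^1,\dots,\epsilon^d\in\{\pm1\}^d$, and number the $\delta_j$ so that $\delta_j(\epsilon^j)=1$ for $j\le d$. Choose $\theta^k\in\R^d$ with $\langle\epsilon^k,\theta^k\rangle=\pi$ and $\langle\epsilon^j,\theta^k\rangle=0$ for $j\ne k$. Let $f_k(\epsilon)=e^{i\langle\epsilon,\theta^k\rangle}$. Then
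\[
J_k:=e_1\otimes f_k=e_1[0,\theta_1^k]\cdots[0,\theta_d^k]\in\cS_n
\]
by Proposition \ref{pr-unit}. Proposition \ref{pr-lower} with $X_1,\dots,X_d$ gives $h_n\ge n-2$.
\end{proof}

For the last part we encode a set system by slice-units and frames.

\begin{prop}\label{pr-six}
Let $\mathcal G$ be a non-empty family of subsets of $\{1,\dots,N\}$ such that, for $G,G'\in\mathcal G$, the number $|G\cap G'|$ is divisible by $6$ if and only if $G=G'$. Then $h_n\ge|\mathcal G|-1$ for all $n\ge4N^{12}+10$.
\end{prop}

\begin{proof}
We construct slice-units $s_G$ and frames $\phi_{G'}$ in $A_n$ such that $s_G$ has one fixed state on $\phi_{G'}$ when $G\ne G'$, and no state when $G=G'$.

(i) \emph{Four great circles.} Let $(m_1,m_2,m_3,m_4)=(2,3,9,16)$ and $\beta_\nu=2\pi/m_\nu$. We shall choose $\xi_\nu\perp\kappa_\nu$ in $\bS_2$ and write
\[
[x]_\nu:=e^{x\beta_\nu\kappa_\nu}\xi_\nu,\qquad x\in\mathbb Z/m_\nu\mathbb Z .
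\]
Start with $\xi_1=-e_1$ and $\kappa_1=e_2$. Given $\xi_\nu$ and $\kappa_\nu$ with $\nu\le3$, set
\[
r_\nu:=\frac{\sin(\beta_{\nu+1}/2)}{\sin(\beta_\nu/2)}\in(0,1),\qquad
\gamma_\nu:=\sqrt{1-r_\nu^2},\qquad\Theta_\nu(\xi):=\gamma_\nu\kappa_\nu+r_\nu\xi .
\]
The map $\Theta_\nu$ sends the great circle $\bS_2\cap\kappa_\nu^\perp$ bijectively onto a small circle, and it multiplies chord lengths by $r_\nu$. The images of $[0]_\nu$ and $[1]_\nu$ are therefore at angular distance $\beta_{\nu+1}$. So we can choose $\xi_{\nu+1}\perp\kappa_{\nu+1}$ with
\[
\Theta_\nu([0]_\nu)=[0]_{\nu+1},\qquad\Theta_\nu([1]_\nu)=[1]_{\nu+1}.
\]
A small circle meets a great circle in at most two points. Hence
\begin{equation}\label{eq-reject}
\Theta_2([2]_2)\not\perp\kappa_3 .
\end{equation}

(ii) \emph{The construction.} Start in $A_3$ with $s=e_1$ and $\phi(x)=(0,\bar x)$; the state is $[0]_1$. A \emph{step} $(\gamma,\theta;\kappa)$ replaces $(s,\phi)$ by $(s[\gamma,\theta],\phi[\kappa])$. In every step, $(\gamma,\theta)$ will depend only on $G$, and $\kappa$ only on $G'$.

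Let $(\sigma_1,\sigma_2,\sigma_3,\sigma_4)=(1,1,-1,-1)$, and let $G^{12}$ denote the Cartesian power. \emph{Block} $\nu$ consists of $N^{12}+1$ steps with $\gamma=0$. First, for each $\omega\in\{1,\dots,N\}^{12}$, in a fixed order, we make a step with
\[
\theta=\begin{cases}-\sigma_\nu\beta_\nu/2,&\omega\in G^{12},\\0,&\text{otherwise},\end{cases}
\qquad
\kappa=\begin{cases}\kappa_\nu,&\omega\in(G')^{12},\\-\kappa_\nu,&\text{otherwise}.\end{cases}
\]
The last step has $\theta=\sigma_\nu\beta_\nu(1-|G|^{12}/2)$ and $\kappa=\kappa_\nu$. Put $t=|G\cap G'|^{12}$. By Proposition \ref{pr-state}, the block rotates a state orthogonal to $\kappa_\nu$ about $\kappa_\nu$ through the angle
\[
\sigma_\nu\beta_\nu\Big(-\frac t2+\frac{|G|^{12}-t}2+1-\frac{|G|^{12}}2\Big)=\sigma_\nu\beta_\nu(1-t).
\]
So it sends $[x]_\nu$ to $[x+\sigma_\nu(1-t)]_\nu$.

We perform blocks $1,2,3,4$ in this order. After block $\nu\le3$ we insert the step $(\gamma_\nu,0;\kappa_\nu)$, which applies $\Theta_\nu$ to the state. This brings us to $A_{4N^{12}+10}$. We then repeat the step $(0,0;\kappa_4)$ until we reach $A_n$. The result is the pair $(s_G,\phi_{G'})$.

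(iii) \emph{The final state.} Let $f=1$ if $|G\cap G'|$ is even, and $f=0$ otherwise. Let $g=1$ if it is divisible by $3$, and $g=0$ otherwise. Since $t$ is the twelfth power of this number,
\[
1-t\equiv f\pmod{16},\qquad1-t\equiv g\pmod9 .
\]
If $G\ne G'$, then $f+g\in\{0,1\}$, and the successive states are
\[
[0]_1\to[f]_1\to[f]_2\to[f+g]_2\to[f+g]_3\to[f]_3\to[f]_4\to[0]_4 .
\]
If $G=G'$, the state after block $2$ is $[2]_2$. By \eqref{eq-reject} and Proposition \ref{pr-state}, there is no state after the first step of block $3$, nor after any later step.

(iv) \emph{Conclusion.} Fix $G_0\in\mathcal G$ and let $I=s_{G_0}$. For $G,G'\ne G_0$, the space $\phi_{G'}(\HH)$ lies in $\ker(I-s_G)$ if and only if $s_G$ has state $[0]_4$ on $\phi_{G'}$. By (iii), this happens exactly when $G\ne G'$. Now apply Proposition \ref{pr-lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-count} (iii)]
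Grolmusz \cite{Gr} proved that, for some $c'>0$ and all large $N$, there is a family as in Proposition \ref{pr-six} with at least $\exp\big(c'(\log N)^2/\log\log N\big)$ members. Take $N=\lfloor((n-10)/4)^{1/12}\rfloor$.
\end{proof}

\begin{rmk}
We have not determined $H_n$ exactly for $n\ge5$, nor the order of growth of $h_n$. By Proposition \ref{pr-six}, any upper bound for $h_n$ also bounds the size of set systems with restricted intersections modulo $6$.
\end{rmk}

\section{Decompositions of the $*$-monomials}\label{sc-mon}

We now split each monomial into two terms with geometric growth. Write $T_\ell(w)$ for the operator in \eqref{eq-mon}. The symbol $\asymp$ means equality up to positive factors that are bounded above and below independently of $\ell$.

\begin{prop}\label{pr-mon}
Let $I,J\in\End(V)$, $\alpha=(w-z)^\ell$ and $\beta=(w-\bar z)^\ell$. Then
\begin{equation}\label{eq-T}
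T_\ell(w)=\alpha^J+\tfrac12\re(\beta-\alpha)\,(1+JI)+\tfrac12\im(\beta-\alpha)\,(J-I).
\end{equation}
Consequently, with $C$ depending only on a bound for $\|I\|$ and $\|J\|$,
\begin{equation}\label{eq-upper}
|T_\ell(w)a_\ell|\le C\mu_\ell(w),\qquad
\mu_\ell(w):=|w-z|^\ell|a_\ell|+|w-\bar z|^\ell\dist(a_\ell,K_J).
\end{equation}
\end{prop}

\begin{proof}
For $\lambda,\zeta\in\C$, expanding both sides gives
\[
\lambda^J\zeta^I=(\lambda\zeta)^J+\tfrac12\re(\lambda\bar\zeta-\lambda\zeta)(1+JI)+\tfrac12\im(\lambda\bar\zeta-\lambda\zeta)(J-I).
\]
Take $\lambda=w^k$ and $\zeta=(-z)^{\ell-k}$, and sum with binomial coefficients. This proves \eqref{eq-T}. The estimate follows because $|w-z|\le|w-\bar z|$ on $\C^+$, and because $1+JI$ and $J-I$ vanish on $K_J$.
\end{proof}

By the definition of the radii,
\begin{equation}\label{eq-outside}
w\notin D_J^\bullet\quad\Longleftrightarrow\quad\limsup_{\ell\to\infty}\mu_\ell(w)^{1/\ell}>1 .
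\end{equation}
Suppose that $b_\ell,c_\ell$ are vectors in a normed space with $|b_\ell+c_\ell|\asymp|a_\ell|$ and $|c_\ell|\asymp\dist(a_\ell,K_J)$. Using $|w-z|\le|w-\bar z|$ again, we get
\begin{equation}\label{eq-compare}
\mu_\ell(w)\asymp|w-z|^\ell|b_\ell|+|w-\bar z|^\ell|c_\ell| .
\end{equation}

In the rest of this section $I^2=J^2=-1$ and $z\notin\R$. We regard $V$ as a complex vector space by means of $J$, and we use a complex norm on it. Set
\[
Q:=\tfrac12(1+JI)=\tfrac12J(I-J),\qquad N_J:=\ran(I-J),\qquad t(w):=\frac{w-z}{w-\bar z}.
\]
Since $JQ=\frac12(J-I)=-QI$, formula \eqref{eq-T} becomes
\begin{equation}\label{eq-TQ}
T_\ell(w)v=(w-z)^\ell(v-Qv)+(w-\bar z)^\ell Qv,
\end{equation}
which is the splitting used for sedenions in \cite{DJRS25}. We also have
\begin{equation}\label{eq-inter}
Q\,\bar\lambda^Iv=\lambda\,Qv,\qquad\lambda\in\C .
\end{equation}
The identities $(I-J)I=-J(I-J)$ and $(I-J)J=-I(I-J)$ show that $K_J$ and $N_J$ are invariant under $I$ and $J$. Hence $\ker Q=K_J$ and $\ran Q=N_J$. Condition \eqref{eq-tame} means that $K_J\cap N_J=\{0\}$, that is, $V=K_J\oplus N_J$.

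\begin{prop}\label{pr-tame}
Assume \eqref{eq-tame} and let $w\in\C^+$. Each of the following properties holds for $P(w^J)$ if and only if it holds for both series \eqref{eq-two}: boundedness of the terms, convergence, absolute convergence. Moreover $E_J=\varnothing$.
\end{prop}

\begin{proof}
The operator $T_\ell(w)$ preserves $K_J$ and $N_J$, so the two components can be treated separately. On $K_J$ we have $I=J$, and so $T_\ell(w)a_\ell'=(w^I-p)^\ell a_\ell'$. If $w$ is real, then $T_\ell(w)=(w-p)^\ell$ by \eqref{eq-mon}, which settles the second component as well.

Let $w\notin\R$, so that $|t(w)|<1$. By \eqref{eq-TQ} and \eqref{eq-inter}, $T_\ell(w)a_\ell''=x_\ell+y_\ell$, where
\[
x_\ell:=(w-\bar z)^\ell Qa_\ell''=Q(\bar w^I-p)^\ell a_\ell'',\qquad y_\ell:=(w-z)^\ell(1-Q)a_\ell'' .
\]
As $Q$ is invertible on $N_J$, we have $|y_\ell|\le C|t(w)|^\ell|x_\ell|$. Thus $\{x_\ell\}$ is bounded if and only if $\{x_\ell+y_\ell\}$ is, and in that case $\sum|y_\ell|<\infty$. So each of the three properties holds for $\sum(x_\ell+y_\ell)$ exactly when it holds for $\sum x_\ell$. The latter series is the image of the second series in \eqref{eq-two} under the isomorphism $Q|_{N_J}$.

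Finally, $|a_\ell''|\asymp\dist(a_\ell,K_J)$. If both series \eqref{eq-two} have bounded terms, then $\mu_\ell(w)$ is bounded by \eqref{eq-compare}. By \eqref{eq-outside}, $w\in D_J^\bullet$.
\end{proof}

\begin{prop}\label{pr-zero}
The set $E_J$ lies on one circle $|t(w)|=\tau$ with $0<\tau<1$, and it has Hausdorff dimension zero.
\end{prop}

\begin{proof}
For real $w$ we have $|T_\ell(w)a_\ell|\asymp|w-z|^\ell|a_\ell|\asymp\mu_\ell(w)$, so $E_J$ contains no real point. Put $c_\ell=Qa_\ell$ and $b_\ell=a_\ell-c_\ell$. By \eqref{eq-TQ},
\begin{equation}\label{eq-bc}
T_\ell(w)a_\ell=(w-\bar z)^\ell\big(t(w)^\ell b_\ell+c_\ell\big).
\end{equation}

Fix $w_1\in E_J$. Since the terms at $w_1$ are bounded, $|w_1-\bar z|^\ell|c_\ell|\le|w_1-z|^\ell|b_\ell|+O(1)$. By \eqref{eq-outside} and \eqref{eq-compare}, there are $\eta>1$ and an infinite set $\Lambda\subset\N$ with
\[
|w_1-z|^\ell|b_\ell|\ge\eta^\ell,\qquad\ell\in\Lambda .
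\]
In particular $0<|t(w_1)|<1$.

Let $M$ be an integer bounding the terms at $w_1$. Let $E(w_1,M)$ be the set of those $w\in E_J$ with $|w-\bar z|\ge|w_1-\bar z|$ at which the terms are also bounded by $M$. For such $w$, eliminating $c_\ell$ from \eqref{eq-bc} gives
\[
|t(w_1)^\ell-t(w)^\ell|\,|b_\ell|\le2M|w_1-\bar z|^{-\ell}.
\]
Therefore
\[
\big|1-\big(t(w)/t(w_1)\big)^\ell\big|\le2M\eta^{-\ell},\qquad\ell\in\Lambda .
\]
Letting $\ell\to\infty$ in $\Lambda$, we get $|t(w)|=|t(w_1)|$. Any two points of $E_J$ can play the roles of $w_1$ and $w$ in some order, so $|t|$ is constant on $E_J$.

The same inequality places $t(w)/t(w_1)$ within $\pi M\eta^{-\ell}$ of an $\ell$-th root of unity. So, for each $\ell\in\Lambda$, the set $E(w_1,M)$ is covered by $\ell$ sets of diameter $O(\eta^{-\ell})$. It therefore has dimension zero. Finally, $E_J$ is a countable union of such sets. Indeed, let $M$ vary, and let $w_1$ run through a sequence in $E_J$ along which $|w_1-\bar z|$ tends to its infimum, using a minimizer if there is one.
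\end{proof}

\begin{prop}\label{pr-wild}
Statement {\upshape(v)} of Theorem \ref{thm-main} holds.
\end{prop}

\begin{proof}
Since \eqref{eq-tame} fails, there is a non-zero $k\in K_J\cap N_J$. Write $k=Qu$. Let $t_0=t(w_0)$ and $\tau=|t_0|\in(0,1)$. For $\ell\ge1$ set
\[
\lambda_\ell:=\frac{t_0^\ell}{1-t_0^\ell},\qquad v_\ell:=k-\bar\lambda_\ell^Iu .
\]
Then $|v_\ell-k|=O(\tau^\ell)$, and $Qv_\ell=-\lambda_\ell k$ by \eqref{eq-inter}. Whenever $t(w)^\ell=t_0^\ell$, formula \eqref{eq-TQ} gives
\begin{equation}\label{eq-cancel}
T_\ell(w)v_\ell=(w-\bar z)^\ell\big(t_0^\ell v_\ell-(1-t_0^\ell)\lambda_\ell k\big)=(w-z)^\ell(v_\ell-k).
\end{equation}

Choose $\rho$ with $\tau|w_0-z|<\rho<|w_0-z|$. Let $a_\ell=\rho^{-\ell}v_\ell$ if $\ell$ is a power of $2$, and $a_\ell=0$ otherwise. Then $R_a=\rho$. Consider the points $w$ such that $\rho<|w-z|<\rho/\tau$ and $t(w)/t_0$ is a root of unity whose order is a power of $2$. They include $w_0$, they are dense in an arc through $w_0$, and they lie outside $D_J^\bullet$. At each of them \eqref{eq-cancel} applies to all large powers $\ell$ of $2$. So the terms are $O\big((\tau|w-z|/\rho)^\ell\big)$, and the series converges absolutely.
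\end{proof}

\section{The domain of convergence}\label{sc-conv}

We can now prove the two convergence theorems.

\begin{proof}[Proof of Theorem \ref{thm-all}]
Absolute and locally uniform convergence on $D_J$ follow from \eqref{eq-upper}. The bound on the number of values of $R_a^J$ is Proposition \ref{pr-level}. We estimate the dimension of $E_J$ in three steps.

(i) \emph{Reduction to scalar polynomials.} In the complexification $V\oplus iV$ put
\[
c_\ell:=\tfrac12\big((1+JI)a_\ell-i(J-I)a_\ell\big),\qquad b_\ell:=a_\ell-iJa_\ell-c_\ell .
\]
If $z$ is real, take instead $c_\ell=0$ and $b_\ell=a_\ell-iJa_\ell$. In both cases \eqref{eq-compare} holds, and \eqref{eq-T} reads
\[
T_\ell(w)a_\ell=\re\big((w-z)^\ell b_\ell+(w-\bar z)^\ell c_\ell\big).
\]
Fix a basis of $V$ and a point $w_0\in\C^+\setminus D_J^\bullet$ with $w_0\ne z$. By \eqref{eq-outside}, there are $\eta>1$, an infinite set $\Lambda\subset\N$, and a basis vector for which the coordinates $\beta_\ell,\gamma_\ell\in\C$ of $b_\ell,c_\ell$ satisfy
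\begin{equation}\label{eq-large}
\max\big(|\beta_\ell||w-z|^\ell,\ |\gamma_\ell||w-\bar z|^\ell\big)\ge\eta^\ell,\qquad\ell\in\Lambda,
\end{equation}
at $w=w_0$. After decreasing $\eta$, this holds on an open disc $\Delta$ about $w_0$ which avoids $z$ and $\bar z$. Let
\[
f_\ell(w):=\beta_\ell(w-z)^\ell+\gamma_\ell(w-\bar z)^\ell .
\]
Countably many such discs cover $E_J\setminus\{z\}$. So it suffices to show, for each $M\in\N$, that
\[
Y:=\{w\in\Delta:|\re f_\ell(w)|\le M\text{ for all }\ell\}
\]
has dimension at most one.

(ii) \emph{A dominant term.} Shrinking $\Lambda$, assume that $|\gamma_\ell/\beta_\ell|^{1/\ell}\to\tau\in[0,+\infty]$ along $\Lambda$. The set $\Gamma$ of points of $\Delta$ with $|w-z|=\tau|w-\bar z|$ lies on a circle or a line. It is empty when $z$ is real, since then $\tau=0$. Each point of $\Delta\setminus\Gamma$ is the center of a disc on which one term of $f_\ell$ dominates the other exponentially. On this disc, uniformly as $\ell\to\infty$ in $\Lambda$,
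\[
f_\ell(w)=\delta_\ell(w-\zeta)^\ell(1+o(1)),
\]
where $(\delta_\ell,\zeta)$ is $(\beta_\ell,z)$ or $(\gamma_\ell,\bar z)$. By \eqref{eq-large}, $|f_\ell|\ge\eta^\ell/2$ there for large $\ell\in\Lambda$.

We may thus write $f_\ell=\delta_\ell\exp(\ell g_\ell)$, where the holomorphic functions $g_\ell$ converge uniformly to a branch of $\log(w-\zeta)$. Their derivatives converge locally uniformly to $1/(w-\zeta)$. Hence on a smaller concentric disc $\Delta'$ the functions $g_\ell$, for large $\ell\in\Lambda$, are uniformly bounded and uniformly bi-Lipschitz.

(iii) \emph{Covering.} For $w\in Y\cap\Delta'$ and large $\ell\in\Lambda$,
\[
\big|\cos\big(\arg\delta_\ell+\ell\im g_\ell(w)\big)\big|\le2M\eta^{-\ell}.
\]
So $g_\ell(Y\cap\Delta')$ lies in $O(\ell)$ horizontal strips of bounded length and of width $O(\eta^{-\ell})$. Therefore $Y\cap\Delta'$ is covered by $O(\ell\eta^\ell)$ sets of diameter $O(\eta^{-\ell})$. Its $d$-dimensional Hausdorff measure vanishes for every $d>1$. Countably many discs $\Delta'$ cover $\Delta\setminus\Gamma$, so $Y$ has dimension at most one.

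It follows that an open set of points of convergence in the open upper half-plane is contained in the closed set $D_J^\bullet$. The interior of $D_J^\bullet$ in $\C$ is $D_J\setminus\R$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
(i) In view of Proposition \ref{pr-chain}, only \eqref{eq-Sigma} has to be checked. Recall that $|w-z|\le|w-\bar z|$. Let $J\in F_{j-1}\setminus F_j$. The condition $w^J\in\Sigma(p,\rho_k,F_k)$ means $|w-z|<\rho_k$ for $k<j$, and $|w-\bar z|<\rho_k$ for $k\ge j$. Together these conditions amount to $|w-z|<\rho_1$ and $|w-\bar z|<\rho_j$, that is, to $w\in D_J$. For $J=I$ both sides of \eqref{eq-Sigma} reduce to $|w-z|<\rho_1$, since $R_a^I=+\infty$.

(ii) The set $\Sigma(p,a)\cap\C_J$ corresponds to the union of $D_J$ and the mirror image of $D_{-J}$. The sets $D_{\pm J}$ are relatively open in $\C^+$ and have the same real points, so this union is open. By \eqref{eq-upper}, $P$ converges on it absolutely and locally uniformly. Each term is a polynomial $\sum_kq^kv_k$ with $v_k\in V$, and is thus holomorphic on $\C_J$. Hence the sum is slice regular.

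Now let $\cC$ be bounded, so that the constant in \eqref{eq-upper} does not depend on $J$. Let $w^J\in\bigcap_k\Sigma(p,r_k,F_k)$. Then $|w-z|<r_1$. If $J\in F_{j-1}\setminus F_j$, we also have $|w-\bar z|<r_j$ and $W(F_{j-1})\subset K_J$. If $J=I$, then $K_J=V$. In all cases
\[
\mu_\ell(w)\le r_1^\ell|a_\ell|+\sum_{j=1}^mr_j^\ell\dist\big(a_\ell,W(F_{j-1})\big).
\]
Since $F_{j-1}=G_{\rho_j}$, the right side is summable by \eqref{eq-level}. It depends on neither $w$ nor $J$, so the convergence is uniform.

Statements (iii), (iv) and (v) follow from Propositions \ref{pr-tame}, \ref{pr-zero} and \ref{pr-wild}, respectively.
\end{proof}

\end{document}
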